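\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ind}[1]{\mathrm{1}_{\{#1\}}}
\newcommand{\Vol}{\mathrm{Vol}^{(n)}}

\begin{document}

\title[A short proof of the continuous Kasteleyn theorem]{A short proof of the continuous Kasteleyn theorem for the bead model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place beads on $n$ circular strings, themselves arranged in a ring, so that the beads on adjacent strings alternate. Johnston proved that the partition function of this model is a linear combination of four Fredholm determinants. We give a short proof, using only finite-dimensional linear algebra, in which both sides are read off from one pair of polynomials: the volumes of configurations come from their coefficients, and the Fredholm determinants from their values. Johnston's product and volume formulas come out of the same argument. We then use the method to recover his determinantal formula for the mixed correlation functions.
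\end{abstract}

\maketitle

\section{Introduction and overview}

\subsection{Bead configurations and occupation processes}
Two finite subsets of a circle \textbf{interlace} if their points alternate. Stacking such sets gives the bead model, whose Gibbs measures were studied in the plane by Boutillier \cite{boutillier} and on cylinders in \cite{MOW,gordenko}. Johnston \cite{J} solved the model on the torus, and his formulas have since been applied to Gelfand--Tsetlin patterns \cite{JP} and to bead dynamics \cite{CGT}. The aim of this article is to prove the main theorem of \cite{J} more simply.

Fix $n\geq 2$, identify $\mathbb{Z}_n$ with $\{0,\ldots,n-1\}$, and give $\mathbb{T}_n:=[0,1)\times\mathbb{Z}_n$ the Lebesgue measure of total mass $n$. We call $t$ the \textbf{time} and $h$ the \textbf{string} of a point $(t,h)$, and write $\iota$ for the imaginary unit. A \textbf{bead configuration} has the same number $k\geq1$ of points on every string, and the times $t_1<\cdots<t_k$ on any string $h$ and $t_1'<\cdots<t_k'$ on string $h+1$ obey
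\[
t_1\leq t_1'<\cdots<t_k\leq t_k'\qquad\text{or}\qquad t_1'<t_1\leq\cdots\leq t_k'<t_k.
\]
Configurations with two beads at the same time, or a bead at time $0$, form a null set, which we discard.

String $h$ is \textbf{occupied} from each bead on string $h-1$ up to, but not including, the next bead on string $h$, with time read cyclically. Otherwise it is \textbf{unoccupied}. The set $X_t$ of strings occupied at time $t$ is the \textbf{occupation process}. At a bead $(t,h)$ it loses $h$ and gains $h+1$, so its size is a constant $\ell\in\{1,\ldots,n-1\}$, called the \textbf{occupation number}. The $2^n$ constant maps from $[0,1)$ to subsets of $\mathbb{Z}_n$ also count as occupation processes, with $k=0$.

\subsection{Partition functions and volumes}
Listing the times string by string, in increasing order, embeds the configurations with given $k\geq1$ and $\ell$ in $[0,1)^{nk}$. Let $\Vol_{k,\ell}$ be the volume of the image, and let $\Vol_{0,\ell}:=\binom n\ell$. The \textbf{partition function} is
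\[
Z(\lambda,T):=\sum_{\ell=0}^n e^{-\lambda\ell}Z_\ell(T),\qquad Z_\ell(T):=\sum_{k\geq0}T^{nk}\Vol_{k,\ell}.
\]
A kernel $C$ on $\mathbb{T}_n$ has \textbf{Fredholm determinant}
\begin{equation}\label{eq:fred}
\det(I+TC):=\sum_{N\geq0}\frac{T^N}{N!}\int_{\mathbb{T}_n^N}\det_{i,j=1}^N C(y_i,y_j)\,\mathrm{d}y_1\cdots\mathrm{d}y_N.
\end{equation}
For $t\in(-1,1)$ put $[t]:=t+\ind{t<0}$. For $\beta\in\mathbb{C}\setminus2\pi\iota\mathbb{Z}$ and $\varepsilon\in\{0,1\}$ put
\[
C^{\beta,\varepsilon}\big((t,h),(t',h')\big):=e^{\varepsilon\pi\iota/n}\,\ind{h'=h+1}\,\frac{e^{-\beta[t'-t]}}{1-e^{-\beta}}.
\]
Lastly, for $\theta=(\theta_1,\theta_2)\in\{0,1\}^2$ put $a_\theta:=\frac12(-1)^{(\theta_1+1)(\theta_2+n+1)}$. The continuous Kasteleyn theorem is the following statement.

\begin{thm}[{Johnston \cite[Theorem 1.1]{J}}]\label{thm:main}
For all $\lambda,T\in\mathbb{C}$ with $e^{-\lambda}\neq\pm1$,
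\begin{equation}\label{eq:main}
Z(\lambda,T)=\sum_{\theta\in\{0,1\}^2}a_\theta\,\big(1-(-1)^{\theta_1}e^{-\lambda}\big)^n\det\big(I+TC^{\lambda+\theta_1\pi\iota,\theta_2}\big).
\end{equation}
\end{thm}

The condition on $\lambda$ says only that the four kernels are defined. Our proof runs through the two polynomials
\[
F_\varepsilon(x):=\prod_{z^n=(-1)^\varepsilon}\big(x+e^{Tz}\big),\qquad\varepsilon\in\{0,1\},
\]
and establishes the next two results along the way.

\begin{thm}[{\cite[Theorem 1.2]{J}}]\label{thm:product}
For all $\lambda,T\in\mathbb{C}$,
\begin{equation}\label{eq:product}
Z(\lambda,T)=\sum_{\theta\in\{0,1\}^2}a_\theta\,F_{\theta_2}\big(-(-1)^{\theta_1}e^{-\lambda}\big).
\end{equation}
\end{thm}

\begin{cor}[{\cite[Corollary 1.3]{J}}]\label{cor:vol}
For $k\geq1$ and $0\leq\ell\leq n$,
\[
\Vol_{k,\ell}=\frac{(-1)^{k(\ell+1)}}{(nk)!}\sum_{E\subseteq\mathbb{Z}_n,\ \#E=\ell}\Big(\sum_{j\in E}e^{2\pi\iota j/n}\Big)^{nk}.
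\]
\end{cor}

\subsection{Random bead configurations}
We specify measures on occupation processes by their densities with respect to volume when $k\geq1$, and counting measure when $k=0$. For $\lambda\in\mathbb{R}$ and $T>0$, the law $\mathbf{P}^{\lambda,T}$ of the bead model has density $T^{nk}e^{-\lambda\ell}/Z(\lambda,T)$. For $\beta,T\in\mathbb{C}$, let $\mathbf{Q}^{\beta,\varepsilon,T}$ be the complex measure with density
\begin{equation}\label{eq:Q}
T^{nk}\,(-e^{-\beta})^\ell\,(-1)^{k(n+\ell+\varepsilon+1)}.
\end{equation}

Take distinct points $y_i=(t_i,h_i)$ carrying marks $\alpha_i\in\{b,o,u\}$, for $1\leq i\leq N$. Consider the event that there is a bead at each point marked $b$, that the points marked $o$ are occupied, and that those marked $u$ are unoccupied. The \textbf{mixed correlation function} $p_N$ of a measure is the density of this event in the variables marked $b$. It is defined almost everywhere in those variables.

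\begin{thm}[{\cite[Theorem 1.7]{J}}]\label{thm:corr}
The law of the bead model decomposes into four signed measures:
\begin{equation}\label{eq:mix}
Z(\lambda,T)\,\mathbf{P}^{\lambda,T}=\sum_{\theta\in\{0,1\}^2}a_\theta\,\mathbf{Q}^{\lambda+\theta_1\pi\iota,\theta_2,T}.
\end{equation}
The total mass of $\mathbf{Q}^{\beta,\varepsilon,T}$ is $F_\varepsilon(-e^{-\beta})$. When this is nonzero, the measure normalised to unit mass has $p_N=\det_{i,j=1}^N H_{\alpha_i}(t_j-t_i,h_j-h_i)$, where the differences are taken in $\mathbb{R}\times\mathbb{Z}$,
\[
H_\alpha(t,h):=(-1)^{\ind{\alpha=o}}\,\frac1n\sum_{z^n=(-1)^\varepsilon}(Tz)^{\ind{\alpha=b}}\,z^{-h}\,\frac{e^{-(\beta+Tz)[t]_\alpha}}{1-e^{-(\beta+Tz)}},
\]
and $[t]_\alpha:=[t]+\ind{\alpha=o,\ t=0}$.
\end{thm}

\subsection{Discussion of related work}
In \cite[Section 3]{J}, Theorem \ref{thm:main} is obtained by evaluating the integrand of \eqref{eq:fred} at every tuple of points. This takes a determinant that detects interlacing, adapted from Warren \cite{warren}, a block decomposition, two auxiliary kernels, and a parity computation to reconcile the resulting signs. Theorem \ref{thm:product} is then a separate step, which uses an eigenbasis of $L^2(\mathbb{T}_n)$ and a conditionally convergent infinite product. A third computation extracts Corollary \ref{cor:vol}. The companion paper \cite{J2} gives longer proofs of Theorems \ref{thm:product} and \ref{thm:corr} through a scaling limit of dimers; see \cite{JS} for a generalisation of that discrete theory.

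Our proof of Theorem \ref{thm:main} never matches a determinant to a configuration. We sum over the strings in \eqref{eq:fred} before looking at the times. The strings then decouple, and interlacing plays no part in the calculation. On the other side, the volumes count closed walks in a finite graph. Each side reduces to the eigenvalues of an $n\times n$ cyclic shift, and the four signs arise from separating the even and odd parts of a polynomial.

The ingredients have precedents. The closest is Gordenko \cite{gordenko}, who describes beads by an exclusion walk together with a set of jump times, studies the graph of Section \ref{sec:walks}, and finds its largest eigenvalue. Diagonalising a transfer matrix with anticommuting variables, with a boundary sign that depends on parity, goes back to Kaufman \cite{kaufman}, and Lieb \cite{lieb} treated dimers by transfer matrices. The same sign appears in the cyclic Karlin--McGregor formula \cite{fulmek,LW}, and the same action on an exterior power appears in the quantum cohomology of Grassmannians \cite{GM}. Lemma \ref{lem:fred} is an instance of the reduction of Fredholm determinants of semi-separable kernels to finite determinants \cite[Chapter XIII]{GGK}, and the one explicit matrix in its proof also occurs in \cite[Lemma 3.3]{J}. Section \ref{sec:corr} is a matrix form of Wick's theorem at finite temperature, in the spirit of \cite{BR,BB}. What we contribute is this route to Johnston's theorems. None of the results just cited is assumed.

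\subsection{Overview}
There are two further sections.
\begin{itemize}
\item Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}, together with Theorem \ref{thm:product} and Corollary \ref{cor:vol}.
\item Section \ref{sec:corr}, which is not needed for those results, proves Theorem \ref{thm:corr}.
\end{itemize}
We do not revisit the volume asymptotics or the scaling limits in \cite{J}.

\section{The partition function: proofs of Theorems \ref{thm:main} and \ref{thm:product}}\label{sec:proof}

\subsection{Volumes and closed walks}\label{sec:walks}
We first locate the volumes among the coefficients of $F_0$ and $F_1$.

\begin{lemma}\label{lem:walk}
If $0\leq\ell\leq n$ and $\varepsilon\equiv n+\ell+1 \pmod 2$, then $Z_\ell(T)$ is the coefficient of $x^\ell$ in $F_\varepsilon(x)$.
\end{lemma}

\begin{proof}
Let $m:=n-\ell$. Form a directed graph on the $m$-element subsets of $\mathbb{Z}_n$, with a step labelled $h$ from $Y$ to $(Y\setminus\{h+1\})\cup\{h\}$ whenever $h+1\in Y$ and $h\notin Y$. Let $A$ be its adjacency operator, which sends each vertex to the sum of its successors.

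As time runs from $0$ to $1$, the set of unoccupied strings performs a closed walk in this graph, taking a step labelled $h$ at each bead on string $h$. Conversely, given a closed walk with labels $h_1,\ldots,h_N$ and times $0<t_1<\cdots<t_N<1$, put beads at the points $(t_i,h_i)$. String $h+1$ leaves the set at the beads on string $h$ and re-enters it at the beads on string $h+1$, so these beads alternate and are equal in number. The two constructions are mutually inverse, with walks of length zero matching the constant processes. Each closed walk of length $N$ thus contributes a simplex of volume $1/N!$, and
\[
Z_\ell(T)=\sum_{N\geq0}\frac{T^N}{N!}\tr A^N=\tr e^{TA}.
\]

Let $e_0,\ldots,e_{n-1}$ be the standard basis of $\mathbb{C}^n$, and define
\begin{equation}\label{eq:W}
We_h:=e_{h-1}\quad(1\leq h\leq n-1),\qquad We_0:=(-1)^\varepsilon e_{n-1}.
\end{equation}
Each of the $n$ roots of $z^n=(-1)^\varepsilon$ is an eigenvalue of $W$, with eigenvector $\sum_h z^he_h$. Identify $Y=\{j_1<\cdots<j_m\}$ with $e_{j_1}\wedge\cdots\wedge e_{j_m}\in\bigwedge^m\mathbb{C}^n$. Then $A$ is the operator
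\begin{equation}\label{eq:hat}
\widehat W(v_1\wedge\cdots\wedge v_m):=\sum_{i=1}^m v_1\wedge\cdots\wedge Wv_i\wedge\cdots\wedge v_m.
\end{equation}
Indeed, a blocked move repeats a factor and gives zero. An allowed move keeps the factors in order unless it goes from $0$ to $n-1$, and then its sign is $(-1)^\varepsilon(-1)^{m-1}=1$. Wedge products of $m$ distinct eigenvectors of $W$ form an eigenbasis of $\widehat W$, so
\begin{equation}\label{eq:Zl}
Z_\ell(T)=\sum_{J}\exp\Big(T\sum_{z\in J}z\Big),
\end{equation}
where $J$ runs over the $m$-element sets of roots of $z^n=(-1)^\varepsilon$. This is the coefficient of $x^{n-m}$ in $F_\varepsilon(x)$.
\end{proof}

\subsection{Fredholm determinants}
Next we locate the Fredholm determinants among the values of $F_0$ and $F_1$.

\begin{lemma}\label{lem:fred}
If $\zeta:=e^{-\beta}\neq1$, then $(1-\zeta)^n\det(I+TC^{\beta,\varepsilon})=F_\varepsilon(-\zeta)$ for all $T\in\mathbb{C}$.
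\end{lemma}

\begin{proof}
The kernel has the form $S(h,h')\,g(t'-t)$, where $g(t):=e^{-\beta[t]}/(1-\zeta)$ and $S$ is $e^{\varepsilon\pi\iota/n}$ times a cyclic shift. The eigenvalues of $S$ are the roots of $z^n=(-1)^\varepsilon$. Expand the determinant in \eqref{eq:fred} over permutations $\sigma$, and note that
\[
\sum_{h_1,\ldots,h_N}\ \prod_{i=1}^N S(h_i,h_{\sigma(i)})=\prod_{\text{cycles $c$ of $\sigma$}}\tr S^{|c|}.
\]
Hence no term of \eqref{eq:fred} changes if we replace $S$ by the diagonal matrix of its eigenvalues. After this replacement the determinant factorises over the strings. There are $N!/\prod_h r_h!$ ways to assign $r_h$ of the $N$ points to each string $h$, so as power series in $T$,
\begin{equation}\label{eq:split}
\det(I+TC^{\beta,\varepsilon})=\prod_{z^n=(-1)^\varepsilon}\bigg(1+\sum_{r\geq1}\frac{(Tz)^r}{r!}\int_{[0,1)^r}\det_{i,j=1}^r g(t_j-t_i)\,\mathrm{d}t_1\cdots\mathrm{d}t_r\bigg).
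\end{equation}
The integrand is symmetric, so we may take $t_1<\cdots<t_r$. The factors $e^{\beta t_i}$ in the rows cancel the factors $e^{-\beta t_j}$ in the columns, leaving
\[
\det_{i,j=1}^r g(t_j-t_i)=\frac{1}{(1-\zeta)^r}\det\begin{pmatrix}1&1&\cdots&1\\ \zeta&1&\cdots&1\\ \vdots&\ddots&\ddots&\vdots\\ \zeta&\cdots&\zeta&1\end{pmatrix}=\frac1{1-\zeta},
\]
as we see by subtracting $\zeta$ times the first row from each of the others. Each factor in \eqref{eq:split} therefore converges absolutely for every $T$, to $1+(e^{Tz}-1)/(1-\zeta)=(e^{Tz}-\zeta)/(1-\zeta)$.
\end{proof}

\subsection{Even and odd parts}
It remains to put the two lemmas together.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:product}]
The polynomial $\frac12\big(F_\varepsilon(x)+(-1)^{\varepsilon+n+1}F_\varepsilon(-x)\big)$ consists of the terms of $F_\varepsilon(x)$ whose degree $\ell$ satisfies $\varepsilon\equiv n+\ell+1\pmod2$. By Lemma \ref{lem:walk},
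\[
\sum_{\ell=0}^n x^\ell Z_\ell(T)=\frac12\sum_{\varepsilon\in\{0,1\}}\Big(F_\varepsilon(x)+(-1)^{\varepsilon+n+1}F_\varepsilon(-x)\Big).
\]
At $x=e^{-\lambda}$ this is \eqref{eq:product}, where $\theta_2=\varepsilon$ and the two summands have $\theta_1=1$ and $\theta_1=0$ respectively. Lemma \ref{lem:fred} with $\beta=\lambda+\theta_1\pi\iota$ turns \eqref{eq:product} into \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vol}]
By \eqref{eq:Zl} we have $(nk)!\,\Vol_{k,\ell}=\sum_J(\sum_{z\in J}z)^{nk}$. The roots sum to zero, so passing to the complement of $J$ gives a factor $(-1)^{nk}$. Writing $z=e^{\varepsilon\pi\iota/n}e^{2\pi\iota j/n}$ gives a factor $(-1)^{\varepsilon k}$. Their product is $(-1)^{k(\ell+1)}$.
\end{proof}

We remark that the assumption $n\geq2$ is implicit in \cite{J}, where nonempty configurations have $1\leq\ell\leq n-1$. For $n=1$, Lemma \ref{lem:fred} still applies and the right side of \eqref{eq:main} is $e^T+e^{-\lambda}$. This is the partition function if every nonempty finite set of points counts as a configuration with $\ell=0$.

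\section{Correlation functions: proof of Theorem \ref{thm:corr}}\label{sec:corr}

\subsection{Operators on the exterior algebra}
Fix $\beta,\varepsilon,T$ and put $x:=-e^{-\beta}$. We now let $m$ vary, so that the subsets $Y$ of $\mathbb{Z}_n$ form a basis of $\bigoplus_{m=0}^n\bigwedge^m\mathbb{C}^n$. For an operator preserving $m$, let $\tr_x$ be the sum over $m$ of $x^{n-m}$ times its trace on $\bigwedge^m\mathbb{C}^n$. For an $n\times n$ matrix $R$, define $\widehat R$ as in \eqref{eq:hat}, and let $\Gamma(R)$ send $v_1\wedge\cdots\wedge v_m$ to $Rv_1\wedge\cdots\wedge Rv_m$. Then $\Gamma$ is multiplicative, and
\begin{equation}\label{eq:facts}
e^{\widehat R}=\Gamma(e^R),\qquad \tr_x\Gamma(R)=\det(xI+R),\qquad \Gamma(I+R)=I+\widehat R\ \text{ if }\operatorname{rank}R\leq1.
\end{equation}
The first identity follows by differentiating $\Gamma(e^{tR})$ in $t$. The second is the expansion in principal minors. The third holds because a wedge product with two parallel factors vanishes.

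Set $e_n:=(-1)^\varepsilon e_0$, so that \eqref{eq:W} reads $W=\sum_{h=0}^{n-1}e_he_{h+1}^\top$. The eigenvectors $n^{-1/2}\sum_{h=0}^{n-1}z^he_h$ are orthonormal, so for any function $f$ on the spectrum of $W$,
\begin{equation}\label{eq:fW}
e_h^\top f(W)e_{h'}=\frac1n\sum_{z^n=(-1)^\varepsilon}z^{h-h'}f(z),\qquad 0\leq h,h'\leq n.
\end{equation}

\subsection{Marked points as rank one perturbations}
We prove the correlation formula by inserting one operator into the trace for each marked point.

\begin{proof}[Proof of Theorem \ref{thm:corr}]
The sum $\sum_{\theta_1}a_\theta(-1)^{(\theta_1+1)\ell}$ is $1$ if $\theta_2\equiv n+\ell+1\pmod 2$, and $0$ otherwise. In the first case the last factor of \eqref{eq:Q}, with $\varepsilon=\theta_2$, equals $1$. Comparing densities gives \eqref{eq:mix}.

Suppose for now that no point is marked $o$. Order the points so that $t_1\leq\cdots\leq t_N$. Off a null set, no point marked $b$ shares its time with another point. Put
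\[
\delta_i:=\ind{\alpha_i=b},\qquad R_i:=T^{\delta_i}e_{h_i}e_{h_i+\delta_i}^\top.
\]
If $\alpha_i=u$, then $\widehat R_i$ multiplies $Y$ by $\ind{h_i\in Y}$. If $\alpha_i=b$, then $\widehat R_i$ is the part of $T\widehat W$ that performs the step labelled $h_i$. As in the proof of Lemma \ref{lem:walk}, the only step of $\widehat W$ carrying a sign is the one labelled $n-1$, and that sign is $(-1)^{\varepsilon+m-1}$. A closed walk of length $nk$ takes $k$ such steps, which produces the last factor of \eqref{eq:Q}. Integrating out the unmarked beads in a time interval of length $t$ gives $e^{tT\widehat W}$. Hence the mixed correlation function of the unnormalised measure $\mathbf{Q}^{\beta,\varepsilon,T}$ is
\[
q_N=\tr_x\Big(e^{(1-t_N)T\widehat W}\,\widehat R_N\,e^{(t_N-t_{N-1})T\widehat W}\cdots\widehat R_1\,e^{t_1T\widehat W}\Big).
\]
Write $M:=e^{TW}$. By \eqref{eq:facts}, the total mass is $q_0=\det(xI+M)=F_\varepsilon(x)$. Assume from now on that it is nonzero.

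Let $U$ be the $n\times N$ matrix with columns $U_j:=e^{-t_jTW}e_{h_j}$, and $V$ the $N\times n$ matrix with rows $V_i:=T^{\delta_i}e_{h_i+\delta_i}^\top e^{t_iTW}$. By \eqref{eq:facts}, $\widehat R_i$ is the coefficient of $s_i$ in $\Gamma(I+s_iR_i)$. So $q_N$ is the coefficient of $s_1\cdots s_N$ in $\det(xI+M\Pi)$, where
\[
\Pi:=(I+s_NU_NV_N)\cdots(I+s_1U_1V_1).
\]
Put $D:=\operatorname{diag}(s_1,\ldots,s_N)$ and $L_{ij}:=\ind{j<i}V_iU_j$. Multiplying out the product gives
\[
\Pi=I+\sum_{r\geq0}U(DL)^rDV=I+U(I-DL)^{-1}DV.
\]
Let $G:=(xI+M)^{-1}M$. Using $\det(I+BB')=\det(I+B'B)$ and then $\det(I-DL)=1$, we obtain
\[
\det(xI+M\Pi)=q_0\det\big(I+(I-DL)^{-1}DVGU\big)=q_0\det\big(I+D(VGU-L)\big).
\]
It follows that $p_N=q_N/q_0=\det(VGU-L)$.

If $i\neq j$ and $t_i=t_j$, then both points are marked $u$ and lie on different strings, so $V_iU_j=0$. We may therefore replace $\ind{j<i}$ by $\ind{t_j<t_i}$ in the definition of $L$. The $(i,j)$ entry of $VGU-L$ is then $T^{\delta_i}e_{h_i+\delta_i}^\top f(W)e_{h_j}$, where, with $t:=t_j-t_i$,
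\[
f(z)=e^{-Tzt}\Big(\frac{1}{1-e^{-(\beta+Tz)}}-\ind{t<0}\Big)=e^{\beta t}\,\frac{e^{-(\beta+Tz)[t]}}{1-e^{-(\beta+Tz)}}.
\]
By \eqref{eq:fW} this entry equals $e^{\beta(t_j-t_i)}H_{\alpha_i}(t_j-t_i,h_j-h_i)$. The exponential prefactors cancel in the determinant, which proves the formula when no point is marked $o$.

Finally, $H_o(t,h)+H_u(t,h)$ vanishes for $t\neq0$. For $t=0$ and $|h|<n$ it equals $\frac1n\sum_z z^{-h}=\ind{h=0}$. As the points are distinct,
\[
H_o(t_j-t_i,h_j-h_i)=\ind{i=j}-H_u(t_j-t_i,h_j-h_i).
\]
By linearity in row $i$, the determinant with $y_i$ marked $o$ is the determinant with $y_i$ deleted, minus the determinant with $y_i$ marked $u$. The correlation functions satisfy the same relation, because $y_i$ is either occupied or unoccupied. Induction on the number of points marked $o$ completes the proof.
\end{proof}

\end{document}
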